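\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lm}{\mathcal{L}_m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{A short proof of the Hele-Shaw limit for congested crowd transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander, Kim and Yao showed that, as $m\to\infty$, the porous medium equation with a strictly subharmonic drift potential converges both to a Hele-Shaw flow and to a model of congested crowd motion. We give a short proof. Its main step is a comparison principle for the Hele-Shaw flow that needs no regularization of the solutions: two explicit test functions are centered at the midpoint between the free boundaries, and the triangle inequality does the rest. The balance of mass then identifies the limit. We also show by examples that the original statement needs two small corrections.
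\end{abstract}
\maketitle

\section{Introduction}

Fix the closure $\Omega_0$ of a bounded open subset of $\R^d$ with Lipschitz boundary, and a potential $\Phi\in C^2(\R^d)$ with
$$\Delta\Phi>0\quad\text{in }\R^d.\leqno(\mathbf{A1})$$
The Hele-Shaw problem with drift asks for a pressure $u\ge0$ such that
$$
\begin{cases}
-\Delta u=\Delta\Phi&\text{in }\{u>0\},\\
u_t=|\nabla u|^2+\nabla u\cdot\nabla\Phi&\text{on }\partial\{u>0\}.
\end{cases}\leqno(P)
$$
The initial pressure $u_0\in C(\R^d)$ solves $-\Delta u_0=\Delta\Phi$ in $\inte\Omega_0$ and vanishes elsewhere. Since fronts can collide, $(P)$ is understood in the viscosity sense (Definition \ref{def}).

\subsection{Crowd motion and earlier work}
In the model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, a crowd moves down the potential $\Phi$ under the constraint $\rho\le1$. Its density $\rho_\infty$ is the gradient flow, for the Wasserstein distance $W_2$, of
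$$E_\infty[\rho]=\int\rho\Phi\,dx\quad\text{if }\|\rho\|_\infty\le1,\qquad E_\infty[\rho]=+\infty\quad\text{otherwise}.$$
Relaxing the constraint gives the energy $E_m[\rho]=\int(\frac{\rho^m}{m-1}+\rho\Phi)\,dx$, whose gradient flow $\rho_m$ solves
\begin{equation}\label{pme}
\rho_t=\Delta\rho^m+\nabla\cdot(\rho\nabla\Phi).
\end{equation}
We work with weak solutions of \eqref{pme}, which are also its viscosity solutions \cite{KL}. Alexander, Kim and Yao \cite{AKY} linked $\rho_\infty$ to $(P)$ by computing the limit of $\rho_m$ in two ways.

Their passage from \eqref{pme} to $(P)$ uses barriers built from Barenblatt profiles, an auxiliary maximal subsolution, the $L^1$ contraction, and a comparison principle for $(P)$. The last is adapted from Kim \cite{K}, and rests on sup- and inf-convolutions and on the behavior of the solutions near a contact point. The extensions \cite{CKY,KP,KPW} also use such convolutions. Comparison principles for evolving sets were obtained from Ilmanen's interposition lemma by Cardaliaguet and Rouy \cite{CR}, Cardaliaguet and Ley \cite{CL}, and recently Turanova and Zhang \cite{TuZ}. Tong and Zhang \cite{ToZ} prove convergence of supports through Aronson--B\'enilan estimates, for smoother drifts.

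The passage from \eqref{pme} to $\rho_\infty$ is made in \cite{AKY} through the discrete scheme, with the rate $m^{-1/24}$. David, M\'esz\'aros and Santambrogio \cite{DMS} obtained $m^{-1/2}$ using the Monge--Amp\`ere equation. Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} recovered that rate from a new stability formula.

\medskip
$\circ$ {\it Our contribution.} The new element is the proof of the comparison principle, Theorem \ref{cp}. We double the variables and use two radial test functions with a common center. The subsolution must reach the first at every small height, and the supersolution must fall to the second at every small height. The triangle inequality shows that these facts are incompatible. No convolution, interposition lemma or boundary expansion is needed. The rest of the proof uses explicit barriers and the balance of mass. No result about $(P)$ or about the limit $m\to\infty$ is quoted.

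Several ideas are borrowed. Placing a smooth surface between two fronts is the idea behind \cite{CR,CL}. Half-relaxed limits are due to Barles and Perthame \cite{BP}. Squeezing the solution between strictly ordered ones is the plan of \cite{AKY}. Perturbing the source and following streamlines come from \cite{KPW}, and treating a subsolution as a function together with a set comes from \cite{KP}. Section \ref{s:gf} only assembles known ideas: the $L^{2m-1}$ bound of \cite{DMS}, and the comparison of two exponents by variational inequalities and dyadic summation, both of which appear in \cite{CGS} in connection with the limit $m\to1$.

\subsection{Statement of results}
We keep the labels of \cite{AKY} for the remaining assumptions:
\begin{itemize}
\item[(\textbf{A2})] $\inf\Phi=0$;
\item[(\textbf{A3'})] $D^2\Phi\ge\lambda I$ for some $\lambda\in\R$, and $\|\Delta\Phi\|_\infty<\infty$.
\end{itemize}
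Note that (\textbf{A3'}) makes $D^2\Phi$ bounded.

\begin{theorem}\label{main}
\textup{(a)} Assume \textup{(\textbf{A1})}. Then $(P)$ has a smallest viscosity solution $u$ on a time interval $[0,T^*)$. Put $O_t=\{u(\cdot,t)>0\}$ and $\Omega_t=\overline{O_t}$, and let $\rho_m$ solve \eqref{pme} with initial data $\chi_{\Omega_0}$. For $0<t<T^*$:
\begin{itemize}
\item[(i)] $\Omega_t$ is compact, $|O_t|=|\Omega_t|=|\Omega_0|$, and every viscosity solution $\tilde u$ of $(P)$ satisfies $\overline{\{\tilde u(\cdot,t)>0\}}=\Omega_t$;
\item[(ii)] $\rho_m(\cdot,t)\to\chi_{\Omega_t}$ locally uniformly in $\R^d\setminus\partial O_t$, and $\supp\rho_m(\cdot,t)\to\Omega_t$ in Hausdorff distance;
\item[(iii)] $\partial O_t=\partial\Omega_t$, except for at most countably many $t$.
\end{itemize}
We have $T^*=\infty$ unless $\bigcup_{t<T^*}\Omega_t$ is unbounded. Moreover $T^*=\infty$ if \textup{(\textbf{A3'})} holds or if $\Phi(x)\to\infty$ as $|x|\to\infty$.

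\smallskip
\textup{(b)} Assume \textup{(\textbf{A2})} and \textup{(\textbf{A3'})}. Let $\rho_m$ and $\rho_\infty$ start from $\rho_0\in\mathcal P_2(\R^d)$, where $\|\rho_0\|_\infty\le1$ and $\int\rho_0\Phi\le M$. Then for $m\ge2$ and $T>0$,
$$\sup_{0\le t\le T}W_2(\rho_m(t),\rho_\infty(t))\le\frac{C(M,T,\|\Delta\Phi\|_\infty,\lambda,d)}{\sqrt m}.$$
\end{theorem}

\begin{theorem}\label{patch}
Assume \textup{(\textbf{A1})}, \textup{(\textbf{A2})} and \textup{(\textbf{A3'})}, and let $\rho_0=\chi_{\Omega_0}$ with $|\Omega_0|=1$. Then $\rho_\infty(t)=\chi_{\Omega_t}$ a.e., for every $t\ge0$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{AKY}, with the rate of \cite{DMS}. The constant in \cite{AKY} also depends on $\lambda$, through Theorem 4.1(b) there. Part (a) differs from the printed statement in two respects, and Appendix \ref{app} shows that both changes are forced. First, under (\textbf{A1}) alone the patch can reach infinity in finite time, so $T^*$ is needed. Second, when two fronts collide, convergence can fail at an interior point of $\Omega_t$. So the set to be removed in (ii) is the free boundary $\partial O_t$ rather than $\partial\Omega_t$. By (iii), this matters only at countably many times. See also Remark \ref{conv} on the definition of solutions.

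\subsection{Outline}
Section \ref{s:visc} proves the comparison principle, and section \ref{s:pme} deduces Theorem \ref{main}(a). Section \ref{s:gf} proves Theorem \ref{main}(b), independently of the previous sections, and then Theorem \ref{patch}.

\section{On the viscosity solutions}\label{s:visc}

Until section \ref{ss:loc} we strengthen (\textbf{A1}) to
$$|D^2\Phi|\le L,\qquad \inf\Delta\Phi=2\delta_0>0.\leqno(\mathbf H)$$
Let $X_t$ be the flow of $-\nabla\Phi$. Its trajectories are called \emph{streamlines}. The time slices of a space-time set $K$ are written $K_t$. For $|\delta|\le\delta_0$, let $(P_\delta)$ be problem $(P)$ with the source $\Delta\Phi$ replaced by $\Delta\Phi+\delta$, and set
$$\A_\delta[\phi]=-\Delta\phi-\Delta\Phi-\delta,\qquad\F[\phi]=\phi_t-|\nabla\phi|^2-\nabla\phi\cdot\nabla\Phi.$$

In the next definition, functions are defined on $\R^d\times[0,T)$ with $T\le\infty$, and $\phi$ is any $C^{2,1}$ function. An extremum at $(x_0,t_0)$ means a local one relative to $\{t\le t_0\}$, with $t_0>0$.

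\begin{definition}\label{def}
(a) Let $K$ be closed, and bounded on compact time intervals. Let $w\ge0$ be upper semicontinuous and vanish outside $K$. The pair $(w,K)$ is a \emph{subsolution} of $(P_\delta)$ if:
\begin{itemize}
\item[(S1)] each point of $K$ with $t>0$ is a limit of points of $K$ at earlier times;
\item[(S2)] at each maximum of $(w-\phi)|_K$, either $\A_\delta[\phi]\le0$, or $w=0$ and $\F[\phi]\le0$, or $w=0$ and $\nabla\phi=0$.
\end{itemize}
(b) A lower semicontinuous $v\ge0$ is a \emph{supersolution} of $(P_\delta)$ if, at each minimum of $v-\phi$, either $\A_\delta[\phi]\ge0$, or $v=0$ and $\F[\phi]\ge0$.

\noindent(c) Let $u^*$ and $u_*$ be the semicontinuous envelopes of $u$, and let $K=\overline{\{u^*>0\}}$. We call $u$ a \emph{viscosity solution} of $(P)$ if $(u^*,K)$ is a subsolution and $u_*$ a supersolution of $(P_0)$, with $K_0=\Omega_0$ and $u^*=u_*=u_0$ at $t=0$.
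\end{definition}

\begin{remark}\label{conv}
This is the notion of \cite[Definitions 2.1--2.3]{AKY}, with three conventions made explicit. Supports are bounded. The conditions on $\{u>0\}$ in Definition 2.1(a),(b) there are read as conditions on its closure; otherwise a hole could be filled all at once. Supersolutions may be tested where $\nabla\phi=0$, as in the proof of \cite[Lemma 2.6]{AKY}; otherwise a solution could vanish all at once. In the interior of $\{v=0\}$, condition (b) holds trivially.
\end{remark}

\subsection{Elementary properties}
We use the standard fact \cite[Section 6]{CIL} that a strict local maximum of an upper half-relaxed limit is a limit of local maxima of the approximating functions, with convergence of the values. The same holds for minima. For pairs $(w,K)$ we apply this with $w=-\infty$ outside $K$. The alternatives in (S2) and (b) survive such limits.

It is enough to check (S2) and (b) at strict extrema relative to full space-time neighborhoods. Indeed, a one-sided maximum is made strict by adding $|x-x_0|^4+(t-t_0)^2$ to $\phi$. It is then approached by two-sided maxima for $\phi_k=\phi+k(t-t_0)_+^2$ as $k\to\infty$, and $\F[\phi]\le\F[\phi_k]$. Minima are treated symmetrically.

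\begin{lemma}\label{basic}
Let $(w,K)$ be a subsolution of $(P_\delta)$ and $v$ a supersolution of $(P_{\delta'})$. Let $t,s>0$.
\begin{itemize}
\item[(a)] $w(\cdot,t)+\Phi+\frac{\delta}{2d}|x|^2$ is subharmonic in $\R^d$, and $v(\cdot,s)+\Phi+\frac{\delta'}{2d}|x|^2$ is superharmonic in $\{v(\cdot,s)>0\}$.
\item[(b)] Let $e\in\R^d$. If $v(\cdot+e,s)>0$ and $\Delta\Phi+\delta<\Delta\Phi(\cdot+e)+\delta'$ on $K_t$, then $w(\cdot,t)\le v(\cdot+e,s)$.
\item[(c)] Streamlines stay in $\{v>0\}$ forward in time, and hence in $\{v=0\}$ backward in time.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $w(\cdot,t)-\psi$ have a strict local maximum at $x_0$. If $w(x_0,t)=0$, then $\psi$ has a local minimum there, so $\A_\delta[\psi]<0$. Otherwise, test with $\psi(x)+k(t'-t)^2$ and let $k\to\infty$ to get $\A_\delta[\psi](x_0)\le0$. The argument for $v$ is the same.

(b) A positive maximum of $w(\cdot,t)-v(\cdot+e,s)$ would be attained in $K_t$. By (a), this function is strictly subharmonic near $K_t$, which is a contradiction.

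(c) Given a streamline $X(t)$, let
\begin{equation}\label{bump}
\phi=\e\big(r(t)^2-|x-X(t)|^2\big),\qquad r(t)=r_0e^{-(L+1)t},\qquad 0<2d\e<\delta_0.
\end{equation}
On the tube $\{\phi\ge0\}$ we have $\A_{\delta'}[\phi]<0$ and $\F[\phi]\le2\e(rr'+Lr^2)<0$. If $v(X(t_1),t_1)>0$, then $v\ge\phi$ at time $t_1$ for small $r_0$. By Definition \ref{def}(b), $v-\phi$ has no negative minimum on the part of the tube between $t_1$ and any later time. Thus $v\ge\phi$ for $t\ge t_1$.
\end{proof}

\subsection{The comparison principle}

\begin{theorem}\label{cp}
Let $(w,K)$ be a subsolution of $(P_\delta)$ and $v$ a supersolution of $(P_{\delta'})$, with $\delta<\delta'$. If $v(\cdot,0)>0$ on $K_0$, then $v>0$ on $K$, and $w\le v$ for $t>0$.
\end{theorem}

\begin{proof}
Let $Z=\{v=0\}$. By Lemma \ref{basic}(b) it suffices to show that $K\cap Z=\emptyset$. Suppose that these sets meet before some time $T_1<T$. Choose $0<\e<\dist(K_0,Z_0)$ so small that $\Delta\Phi(x)+\delta<\Delta\Phi(y)+\delta'$ whenever $x\in K_t$, $t\le T_1$ and $|x-y|\le\e$.

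\medskip
1. \emph{A first contact.} Let $\tau\in(0,T_1)$ be the first time at which $\dist(K_\tau,Z_\tau)\le\e e^{-2L\tau}$. Then $K_\tau\cap Z_\tau=\emptyset$. Otherwise (S1) and Lemma \ref{basic}(c) would make $\dist(K_t,Z_t)$ arbitrarily small at earlier times. Put
$$r(t,s)=\e e^{-L(t+s)}-N(t-s)^2,$$
and consider the pairs $(x,t)\in K$, $(y,s)\in Z$ with $t+s\le2\tau$ and $|x-y|\le r(t,s)$. They form a nonempty compact set, on which $|t-s|^2\le\e/N$. For large $N$, all of them have $x\ne y$ and $0<t,s<T_1$. If not, letting $N\to\infty$ would give a point of $K\cap Z$ with $t\le\tau$, or $\dist(K_0,Z_0)\le\e$.

Fix such an $N$, and a pair $(x_0,t_0)$, $(y_0,s_0)$ that minimizes $t+s$. For $0<t\le t_0$ and $0<s\le s_0$ we have
\begin{equation}\label{sep}
|x-y|\ge r(t,s)\qquad\text{if }x\in K_t,\ y\in Z_s,
\end{equation}
since otherwise we could move $(y,s)$ backward along its streamline and lower $t+s$. In particular $r_0:=r(t_0,s_0)=|x_0-y_0|>0$. For the same $t$ and $s$, Lemma \ref{basic}(b) now gives
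\begin{equation}\label{order}
w(x,t)\le v(y,s)\qquad\text{if }|x-y|<r(t,s).
\end{equation}

\medskip
2. \emph{Two speeds.} Let $\nu=(y_0-x_0)/r_0$ and
$$V_1=-r_t(t_0,s_0)+\nu\cdot\nabla\Phi(x_0),\qquad V_2=r_s(t_0,s_0)+\nu\cdot\nabla\Phi(y_0).$$
Since $-r_t-r_s\ge2Lr$, we have $V_1-V_2\ge Lr_0>0$. Let $Y(s)$ be the streamline through $(y_0,s_0)$. By \eqref{sep}, $|Y(s)-x_0|-r(t_0,s)$ is nonnegative for $0<s\le s_0$ and vanishes at $s_0$. Its derivative at $s_0$ is $-V_2$, so $V_2\ge0$. We can therefore choose $c_1<-r_t(t_0,s_0)$, $c_2>r_s(t_0,s_0)$ and $\alpha_1,\alpha_2$ with
\begin{equation}\label{slopes}
0<c_2+\nu\cdot\nabla\Phi(y_0)<\alpha_2<\alpha_1<c_1+\nu\cdot\nabla\Phi(x_0).
\end{equation}

\medskip
3. \emph{Two test functions.} Let $z=(x_0+y_0)/2$ and
$$g_1(x,t)=|x-z|-\tfrac{r_0}2-c_1(t_0-t),\qquad g_2(y,s)=\tfrac{r_0}2-c_2(s_0-s)-|y-z|.$$
Restrict $t$ to $I=[t_0-\eta,t_0]$ and $s$ to $J=[s_0-\eta,s_0]$, with $\eta$ small. Then $r_0+c_1(t_0-t)-c_2(s_0-s)\le r(t,s)$, with equality only at $(t_0,s_0)$. So the triangle inequality gives
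\begin{equation}\label{tri}
g_1(x,t)-g_2(y,s)\ge|x-y|-r(t,s),
\end{equation}
with equality only if $t=t_0$, $s=s_0$ and $z$ lies on the segment $[x,y]$. Take $(y,s)=(y_0,s_0)$ and use \eqref{sep}: we find that $g_1>0$ on $K$, except at $(x_0,t_0)$, where $g_1=0$. Taking $(x,t)=(x_0,t_0)$ instead, we find that $v>0$ wherever $g_2>0$. Set
$$\phi_1=\alpha_1g_1-\Lambda g_1^2,\qquad\phi_2=\alpha_2g_2+\Lambda g_2^2.$$
Fix $\Lambda$ so large that $\A_\delta[\phi_1](x_0,t_0)>0$, and that $\Delta\phi_2>0$ wherever $|g_2|$ is small enough. We have $\nabla g_1(x_0,t_0)=\nabla g_2(y_0,s_0)=-\nu$ and $\partial_tg_i=c_i$. Hence \eqref{slopes} gives
$$\F[\phi_1](x_0,t_0)>0,\qquad\F[\phi_2](y_0,s_0)<0.$$

\medskip
4. \emph{Conclusion.} We claim that for every small $h>0$:
\begin{itemize}
\item[(I)] $w\ge\phi_1$ at some point where $g_1=h$ and $t\in I$;
\item[(II)] $v\le\phi_2$ at some point where $g_2=h$ and $s\in J$.
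\end{itemize}
The compact set $K\cap\{g_1\le h,\ t\in I\}$ shrinks to $(x_0,t_0)$ as $h\to0$. So for small $h$ we have $\A_\delta[\phi_1]>0$, $\F[\phi_1]>0$ and $\nabla\phi_1\neq0$ on it. The maximum of $w-\phi_1$ on this set is nonnegative, and by (S2) it is not attained where $g_1<h$. This proves (I).

If (II) fails, then for each $s\in J$ we have $v\ge\phi_2$ on the boundary of the shell $\{0<g_2(\cdot,s)<h\}$. In the shell, $v(\cdot,s)$ is superharmonic and $\phi_2(\cdot,s)$ is subharmonic, so $v\ge\phi_2$ there. Also $\phi_2<0\le v$ where $g_2$ is small and negative. Thus $v-\phi_2$ has a minimum at $(y_0,s_0)$, where $\A_{\delta'}[\phi_2]<0$ and $\F[\phi_2]<0$. This is impossible, and (II) follows.

Now take $(x,t)$ from (I) at height $h$, and $(y,s)$ from (II) at height $h+h^2$. By \eqref{tri}, $|x-y|<r(t,s)$. Hence, by \eqref{order},
$$\alpha_1h-\Lambda h^2\le w(x,t)\le v(y,s)\le\alpha_2h+O(h^2).$$
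Letting $h\to0$ gives $\alpha_1\le\alpha_2$, contrary to \eqref{slopes}.
\end{proof}

\section{The limit of degenerate diffusion with drift}\label{s:pme}

Let $D_\delta$ be the set where the signed distance to $\partial\Omega_0$, negative inside $\Omega_0$, is at most $\delta$. Then $D_0=\Omega_0$, $D_\delta\subset\inte D_{\delta'}$ for $\delta<\delta'$, and $|D_\delta|\to|\Omega_0|$ as $\delta\to0$. For $m\ge2$ and $|\delta|\le\delta_0$, let $\rho_m^\delta$ solve
\begin{equation}\label{pmed}
\rho_t=\Delta\rho^m+\nabla\cdot(\rho\nabla\Phi)+\delta\rho,\qquad\rho(\cdot,0)=\chi_{D_\delta}.
\end{equation}
Thus $\rho_m^0=\rho_m$. The pressure is $p_m^\delta=\frac m{m-1}(\rho_m^\delta)^{m-1}$. We have $\rho_m^\delta=G(p_m^\delta)$ with $G(s)=(\frac{m-1}ms_+)^{1/(m-1)}$, and formally $\Lm[p_m^\delta]=0$, where
$$\Lm[\phi]=\F[\phi]+(m-1)\phi\,\A_\delta[\phi].$$

We take the following classical facts for granted, for fixed $m$ and a bounded drift that is $C^1$ in space; see \cite{AL,BH,DiB} and the statements in \cite[Section 2]{KZ}.
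\begin{itemize}
\item For bounded, compactly supported, nonnegative data there is a weak solution $\rho\ge0$. On finite time intervals it is bounded, with $\rho\in C_tL^1_x$ and $\rho^m\in L^2_tH^1_x$. It is continuous for $t>0$.
\item A weak subsolution and a weak supersolution that are ordered on the parabolic boundary of a cylinder are ordered inside it. The base of the cylinder may be $\R^d$.
\end{itemize}
The term $\delta\rho$ is removed by writing $\rho=e^{\delta t}\sigma$ and changing the time variable. The growth of $\nabla\Phi$ is harmless, since we may cut it off outside the ball of Lemma \ref{bounds}(a).

\subsection{Barriers for finite $m$}

\begin{lemma}\label{test}
\textup{(a)} If $\phi\in C^{2,1}$ and $\Lm[\phi]\ge0$ \textup(resp.\ $\le0$\textup) on $\{\phi>0\}$, then $G(\phi)$ is a weak supersolution \textup(resp.\ subsolution\textup) of the equation in \eqref{pmed}.

\textup{(b)} Let $p=p_m^\delta$. At a strict two-sided local maximum of $(p-\phi)|_{\supp p}$ with $t>0$, we have $\F[\phi]+(m-1)p\,\A_\delta[\phi]\le0$. At a strict two-sided local minimum of $p-\phi$, the opposite inequality holds.
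\end{lemma}

\begin{proof}
(a) For $\eta>0$ the function $\sigma=(G(\phi)-\eta)_+$ is locally Lipschitz. Since $G(s)=(m-1)sG'(s)$,
$$\sigma_t-\nabla\cdot\big(\sigma\nabla(\phi+\Phi)\big)-\delta\sigma=\chi_{\{\sigma>0\}}\big(G'(\phi)\Lm[\phi]-\eta\A_\delta[\phi]\big).$$
Let $\eta\to0$ and use $G(\phi)\nabla\phi=\nabla G(\phi)^m$.

(b) Normalize $\phi=p$ at the maximum point, and suppose that $\Lm[\phi]>0$ there. Take a small cylinder centered at this point, and then a small $\e>0$. We have $\Lm[\phi-\e]>0$ in the cylinder and $p\le(\phi-\e)_+$ on its boundary. By (a) and comparison, $p\le(\phi-\e)_+$ inside. The center is a limit of points where $p>0$, so $p\le\phi-\e$ there, a contradiction. At a minimum, compare with $(\phi+\e)_+$ from below.
\end{proof}

\begin{lemma}\label{bounds}
Fix $T<\infty$. For times up to $T$, the following hold for $p=p_m^\delta$, with constants independent of $m$ and $\delta$.
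\begin{itemize}
\item[(a)] $p\le P$ and $\supp p(\cdot,t)\subset B_R$, for some $P$ and $R$.
\item[(b)] Given $x_0$ and $r>0$, there is $\tau>0$ such that, if $p(\cdot,t_1)=0$ in $B_{2r}(x_0)$, then $p=0$ in $B_{r/2}(x_0)\times[t_1,t_1+\tau]$.
\item[(c)] If $B_{r_0}(X(0))\subset D_\delta$ and $\e r_0^2\le1$, then $p$ lies above the function \eqref{bump}.
\end{itemize}
\end{lemma}

\begin{proof}
Each part follows by comparison with a barrier $\phi$ for which $\A_\delta[\phi]$ and $\F[\phi]$ have the same sign on $\{\phi>0\}$, so that Lemma \ref{test}(a) applies for all $m$. Note that the initial pressure lies between $1$ and $2$ on $D_\delta$. For (c) the signs were checked in Lemma \ref{basic}.

For (a), take $\phi=a(R_0^2e^{2Ct}-|x|^2)$. Choose $a$ and $R_0\ge1$ so that $\A_\delta[\phi]\ge0$, and $\phi(\cdot,0)\ge2$ on $D_{\delta_0}$. Since $\nabla\Phi$ grows at most linearly, $\F[\phi]\ge0$ on $\{\phi>0\}$ for large $C$.

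For (b), take $\phi=a(r^{-d}-|x-x_0|^{-d})+C(t-t_1)$ in $B_R$. Here $-\Delta\phi=2da|x-x_0|^{-d-2}$. So for large $a$ we have $\A_\delta[\phi]\ge0$, and $\phi\ge P$ outside $B_{2r}(x_0)$. For $t-t_1\le\tau:=ar^{-d}/C$, the set $\{\phi>0\}$ avoids $B_{r/2}(x_0)$. On this set $\nabla\phi$ is bounded independently of $C$, so $\F[\phi]\ge0$ for large $C$.
\end{proof}

\subsection{The half-relaxed limits}
Let $w^\delta(x,t)$ and $v^\delta(x,t)$ be the upper and lower limits of $p_m^\delta(y,s)$ as $m\to\infty$ and $(y,s)\to(x,t)$ with $s>0$. Let $K^\delta$ be the set of limits of sequences of points in $\supp p_m^\delta$, with $m\to\infty$.

\begin{lemma}\label{limits}
$(w^\delta,K^\delta)$ is a subsolution and $v^\delta$ is a supersolution of $(P_\delta)$. Moreover
\begin{gather}
\inte D_\delta\subset\{v^\delta(\cdot,0)>0\}\subset K^\delta_0\subset D_\delta,\label{init}\\
|\{v^\delta(\cdot,t)>0\}|\le e^{\delta t}|D_\delta|\le|K_t^\delta|.\label{mass}
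\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{bounds} gives boundedness and \eqref{init}. It also gives (S1). Indeed, suppose that $K^\delta$ avoids $\overline{B_{2r}(x_0)}$ at all times slightly before $t_0$. Then Lemma \ref{bounds}(b), applied at such a time $t_1>t_0-\tau$, shows that $(x_0,t_0)\notin K^\delta$.

Let $(w^\delta-\phi)|_{K^\delta}$ have a strict two-sided maximum at which $\A_\delta[\phi]>0$. By Lemma \ref{test}(b), we have $\F[\phi]+(m-1)p_m^\delta\A_\delta[\phi]\le0$ at the approximating maxima. At these points $\F[\phi]\le0$ and $p_m^\delta=O(1/m)$. So $\F[\phi]\le0$ and $w^\delta=0$ in the limit, which proves (S2). The proof for $v^\delta$ is symmetric.

Finally, $\int\rho_m^\delta(\cdot,t)=e^{\delta t}|D_\delta|$. Since $p_m^\delta\le P$, the densities are uniformly bounded and $\limsup_m\rho_m^\delta\le\chi_{K^\delta}$. Also $\rho_m^\delta\to1$ on $\{v^\delta>0\}$. Fatou's lemma gives \eqref{mass}.
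\end{proof}

By Theorem \ref{cp} and \eqref{init}, for $\delta<\delta'$ we have
\begin{equation}\label{chain}
\{v^\delta>0\}\subset K^\delta\subset\{v^{\delta'}>0\},\qquad v^\delta\le w^\delta\le v^{\delta'}\quad\text{for }t>0.
\end{equation}
Define $u=u_0$ at $t=0$, and
$$u=\sup_{\delta<0}v^\delta=\sup_{\delta<0}w^\delta\quad\text{for }t>0,\qquad O=\{u>0\},\qquad\Omega_t=\overline{O_t}.$$
Then $O=\bigcup_{\delta<0}\{v^\delta>0\}=\bigcup_{\delta<0}K^\delta$. This set is relatively open, and $\overline O\subset K^0$. By Lemma \ref{basic}(c), streamlines do not leave it.

\begin{proposition}\label{squeeze}
We have $|O_t|=|\Omega_t|=|\Omega_0|$. Every subsolution $(w,K)$ of $(P_0)$ with $K_0\subset\Omega_0$ satisfies $K_t\subset\Omega_t$ for all $t$.
\end{proposition}

\begin{proof}
1. By Theorem \ref{cp}, $K\cup O\subset\{v^\delta>0\}$ for $\delta>0$, while $K^\delta\subset O$ for $\delta<0$. Letting $\delta\to0$ from both sides in \eqref{mass} gives
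$$|K_t\cup O_t|\le|\Omega_0|\le|O_t|.$$
The choice $K=K^0$ proves the first assertion. In general, it follows that $w(\cdot,t)=0$ a.e.\ outside $\Omega_t$. As $w(\cdot,t)+\Phi$ is subharmonic, the mean value inequality shows that $w(\cdot,t)=0$ everywhere outside $\Omega_t$, for each $t>0$.

\medskip
2. Suppose that $x_1\in K_{t_1}\setminus\Omega_{t_1}$, and let $X(t)$ be the streamline through $(x_1,t_1)$. A small ball around $x_1$, carried backward by the flow, avoids $O$. So there is $r_0>0$ such that $B_{2r_0}(X(t))\cap\Omega_t=\emptyset$ for $0\le t\le t_1$. Let
$$g=|x-X(t)|-r(t),\qquad r(t)=r_0e^{-2Lt},$$
and let $(x_0,t_0)$ be a point of $K\cap\{g\le0\}$ with the least time. Then $0<t_0\le t_1$. By (S1), $g\ge0$ on $K\cap\{t\le t_0\}$, so $g(x_0,t_0)=0$. By step 1, $(w-\phi)|_K$ has a maximum at $(x_0,t_0)$ for $\phi=\alpha g-\Lambda g^2$ with $\alpha>0$. At this point $\nabla\phi\ne0$ and $\F[\phi]\ge\alpha(Lr(t_0)-\alpha)$. Taking $\alpha$ small and $\Lambda$ large makes both $\F[\phi]$ and $\A_0[\phi]$ positive, contrary to (S2).
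\end{proof}

\subsection{Proof of Theorem \ref{main}(a) under (H)}
Here $T^*=\infty$.

\medskip
1. \emph{Convergence.} By Proposition \ref{squeeze}, $K^0_t=\Omega_t$. So on a compact set disjoint from $\Omega_t$, we have $\rho_m(\cdot,t)=0$ for large $m$. On a compact subset of $O_t$ we have $v^0>0$ by \eqref{chain}. There $p_m^0(\cdot,t)$ lies between two positive constants for large $m$, and so $\rho_m(\cdot,t)\to1$ uniformly. This proves (ii).

\medskip
2. \emph{Uniqueness.} Let $\tilde u$ be a viscosity solution on some interval $[0,T)$. Theorem \ref{cp} gives $w^\delta\le\tilde u_*$ for $\delta<0$ and $t>0$, so $u\le\tilde u$. Proposition \ref{squeeze} applies to $\tilde u^*$. Hence $O_t\subset\{\tilde u(\cdot,t)>0\}\subset\Omega_t$, which proves (i).

\medskip
3. \emph{Existence.} For $t>0$, the function $u$ is the increasing limit of $v^\delta$ as $\delta\uparrow0$, and $(u^*,\overline O)$ is the upper half-relaxed limit of $(w^\delta,K^\delta)$. So $u$ satisfies Definition \ref{def}(b), and $(u^*,\overline O)$ satisfies (S2). Since $\overline O\subset K^0$, the slices of $\overline O$ are the sets $\Omega_t$. As $O$ is open, (S1) follows.

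It remains to check the initial values. Let $\underline u(x)\le\overline u(x)$ be the lower and upper limits of $u(y,t)$ as $(y,t)\to(x,0)$ with $t>0$. Both vanish outside $\Omega_0$. By Lemma \ref{basic}(a), $\overline u+\Phi$ is subharmonic in $\R^d$, and $\underline u+\Phi$ is superharmonic in $O_0=\inte\Omega_0$. The minimum principle gives $\underline u\ge u_0$. If $S=\max(\overline u-u_0)$ were positive, it would be attained at some $x_0\in\partial\Omega_0$. The mean value inequality and the Lipschitz condition would then give
$$S=\overline u(x_0)\le S\limsup_{r\to0}\frac{|\Omega_0\cap B_r(x_0)|}{|B_r|}<S.$$
So $\underline u=\overline u=u_0$, and $u$ is a viscosity solution.

\medskip
4. \emph{Exceptional times.} We claim that, for an open ball $B$ and $0<s<t$,
\begin{equation}\label{fill}
X_s(B)\subset\Omega_s\quad\Longrightarrow\quad X_t(B)\subset O_t.
\end{equation}
Suppose instead that a streamline $X(\cdot)$ starting in $B$ has $X(t)\notin O_t$. Then it avoids $O$ on $[s,t]$. On the other hand, there is $r>0$ with $B_r(X(\tau))\subset\Omega_\tau$ for all $\tau\in[s,t]$. Let
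$$\zeta(x,\tau)=\int_{|x-X(\tau)|}^\infty(r-\xi)_+^2\,\xi^{1-d}\,d\xi.$$
Then $\zeta(\cdot,\tau)\in W^{1,1}$, and $\Delta\zeta\ge0$ away from the streamline. For $\delta<0$ and large $m$, the density $\rho=\rho_m^\delta$ vanishes near the streamline, because $K^\delta\subset O$. Testing \eqref{pmed} with $\zeta$ gives
$$\Big[\int\rho\zeta\,dx\Big]_s^t\ge\int_s^t\!\!\int\rho\Big(\big(\nabla\Phi(X(\tau))-\nabla\Phi(x)\big)\cdot\nabla\zeta+\delta\zeta\Big)dx\,d\tau.$$
Let $m\to\infty$ and then $\delta\uparrow0$. The bounded functions $\rho(\cdot,\tau)$ tend to $\chi_{\Omega_\tau}$ in $L^1$, since $\limsup_m\rho\le\chi_{\Omega_\tau}$ and their mass tends to $|\Omega_\tau|$. We obtain $0\ge\iint\zeta\Delta\Phi>0$. This contradiction proves \eqref{fill}.

For each ball $B$ with rational center and radius, let $t_B=\inf\{s>0:X_s(B)\subset\Omega_s\}$. Any $x\in\inte\Omega_t$ satisfies $x\in X_t(B)\subset\Omega_t$ for one of these balls. If $t\ne t_B$, then $x\in O_t$ by \eqref{fill}. So $\inte\Omega_t=O_t$ unless $t$ is one of the countably many $t_B$. This proves (iii).\qed

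\subsection{General potentials}\label{ss:loc}
Now assume only (\textbf{A1}). For integers $R$ with $\Omega_0\subset B_R$, put $\Phi_R=\theta\Phi+Nh(|x|)$. Here $\theta\in C_c^\infty$ equals $1$ on $B_{R+1}$, and $h$ vanishes on $[0,R]$ and has $h''(s)=\min\{(s-R)_+,1\}$. For large $N$, the potential $\Phi_R$ satisfies (\textbf H), and it equals $\Phi$ on $B_R$. A function supported in $B_R$ solves $(P)$, or \eqref{pme}, for one of these potentials if and only if it does so for the other.

Let $u_R$ be the smallest solution for $\Phi_R$, and let $T_R>0$ be the first time its support leaves $B_R$. If $R'>R$, minimality gives $u_{R'}\le u_R$ on $[0,T_R)$, and then also $u_R\le u_{R'}$. So the $u_R$ define a solution $u$ on $[0,T^*)$, where $T^*=\lim T_R$. Up to any given time, any other solution is a solution for $\Phi_R$ with $R$ large. Up to any time $t<T_R$, the solution of \eqref{pme} for $\Phi_R$ is supported in $B_R$ for large $m$, because $K^0=\overline O$. It is therefore $\rho_m$, the unique solution for $\Phi$ with bounded support. Thus (i)--(iii) carry over.

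If $T^*<\infty$, then by (S1) the sets $\Omega_t$ approach every sphere $\partial B_R$, so their union is unbounded. Under (\textbf{A3'}), the barrier of Lemma \ref{bounds}(a) is available for $\Phi$ itself. If $\Phi\to\infty$, we can use the stationary barrier $C-\Phi$ with $C$ large. In both cases, up to a given time $T$ the positive set of the barrier lies in $B_{R-1}$ for large $R$. It is then a barrier for $\Phi_R$ too, so $T_R\ge T$. Hence $T^*=\infty$, and Theorem \ref{main}(a) is proved.\qed

\section{Convergence of the gradient flows}\label{s:gf}

In this section we assume (\textbf{A2}) and (\textbf{A3'}), and $C$ depends only on $M$, $T$, $\|\Delta\Phi\|_\infty$, $\lambda$ and $d$. We use the following facts from \cite[Section 9.3 and Theorems 4.0.4, 11.2.1, 11.2.8]{AGS}. For $2\le m\le\infty$, the energy $E_m$ is $\lambda$-convex along generalized geodesics; for $m=\infty$ this follows by letting $m\to\infty$. Its gradient flow is the unique absolutely continuous curve in $\mathcal P_2(\R^d)$ starting at $\rho_0$ such that, for all $s<t$ and all $\sigma$ of finite energy,
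\begin{equation}\label{evi}
\Big[\tfrac12W_2^2(\rho_m,\sigma)\Big]_s^t\le\int_s^t\Big(E_m[\sigma]-E_m[\rho_m]-\tfrac\lambda2W_2^2(\rho_m,\sigma)\Big)d\tau.
\end{equation}
For finite $m$ it is the weak solution of \eqref{pme}, $\rho_m^m(t)\in W^{1,1}_{loc}$ for a.e.\ $t$, and
\begin{equation}\label{energy}
E_m[\rho_m(t)]+\int_0^t\!\!\int\Big|\frac{\nabla\rho_m^m}{\rho_m}+\nabla\Phi\Big|^2\rho_m=E_m[\rho_0]\le M+1.
\end{equation}

\begin{lemma}\label{power}
For $2\le m<\infty$ we have $\int_0^T\!\int\rho_m^{2m-1}\le C$.
\end{lemma}

\begin{proof}
Since $\Phi\ge0$ has bounded Hessian, $|\nabla\Phi|^2\le C\Phi$. So \eqref{energy} gives $\int_0^T\!\int|\nabla\rho_m^m|^2/\rho_m\le C$. The function $g=(\rho_m^{m-1/2}-1)_+$ satisfies $|\nabla g|^2\le|\nabla\rho_m^m|^2/\rho_m$, and $|\{g(\cdot,t)>0\}|\le1$. The Poincar\'e inequality for sets of measure at most one gives $\int_0^T\!\int g^2\le C$. Finally, $\int\rho_m^{2m-1}\le3+2\int g^2$.
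\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(b)}]
1. Let $n=2m-1$ and $D(t)=W_2^2(\rho_m(t),\rho_n(t))$. Use \eqref{evi} for each of the two flows, with the other as $\sigma$. Adding the two inequalities by the chain rule \cite[Lemma 4.3.4]{AGS}, we get for a.e.\ $t$
$$\tfrac12D'+\lambda D\le(E_m-E_n)[\rho_n]-(E_m-E_n)[\rho_m].$$
The potential energies cancel, and for a probability density $\rho$,
$$(E_m-E_n)[\rho]=\frac1{2(m-1)}\Big(1-\int\rho\,(\rho^{m-1}-1)^2\Big).$$
Hence $D'+2\lambda D\le\frac1{m-1}\big(1+\int\rho_m^{2m-1}\big)$. Lemma \ref{power} and Gronwall's inequality give $D\le C/(m-1)$ on $[0,T]$.

\medskip
2. Apply step 1 to the exponents $m_k=1+2^k(m-1)$ and sum the geometric series. The curves $\rho_{m_k}$ converge uniformly on $[0,T]$ to a curve $\rho$, and $W_2(\rho_m(t),\rho(t))\le C/\sqrt m$. By \eqref{energy}, $\rho$ is absolutely continuous. Also $\|\rho_{m_k}(t)\|_{m_k}\le(m_k(M+1))^{1/m_k}\to1$, so $\|\rho(t)\|_\infty\le1$. It follows that $E_\infty[\rho(t)]\le\liminf E_{m_k}[\rho_{m_k}(t)]$. If $E_\infty[\sigma]<\infty$, then $E_{m_k}[\sigma]\to E_\infty[\sigma]$. By Fatou's lemma, $\rho$ satisfies \eqref{evi} with $m=\infty$. Thus $\rho=\rho_\infty$.
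\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{patch}}]
By Theorem \ref{main}(a), $T^*=\infty$ and $|\partial O_t|=0$. So $\rho_m(t)\to\chi_{\Omega_t}$ a.e., and hence in $L^1$, as the masses agree. By Theorem \ref{main}(b), the limit is $\rho_\infty(t)$.
\end{proof}

\appendix
\section{Two examples}\label{app}

\subsection{Escape in finite time}
Let $d=2$ and $\Phi=\frac12|x|^2-\frac13x_1^3+x_1x_2^2$, so that $\Delta\Phi=2$. The curve $(2/(2-e^t),0)$ is a streamline. If $(2,0)\in\inte\Omega_0$, then by Lemma \ref{basic}(c) it stays in the positive set of any solution. Hence $T^*\le\log2$.

\subsection{Colliding fronts}
Let $d=1$, $\Phi=x^2/2$, $\Omega_0=[-6,-2]\cup[2,6]$ and $t_0=\log2$. All of (\textbf{A1}), (\textbf{A2}) and (\textbf{A3'}) hold. We show that $\Omega_{t_0}=[-4,4]$, while $\rho_m(0,t_0)=0$ for all large $m$.

Let $\sigma_m$ solve \eqref{pme} with initial data $\chi_{[-2,2]}$. Equation \eqref{pme} also has solutions $\beta_m$ with pressure $\frac12a(t)(R(t)^2-x^2)_+$, where
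$$aR^{m+1}=\text{const},\qquad R(t)^{m+1}=R(0)^{m+1}\big(a(0)+(1-a(0))e^{-(m+1)t}\big).$$
Choose the one with mass $4$ and $\beta_m(0,0)=1$. Then $R(0)\int_0^1(1-s^2)^{1/(m-1)}ds=2$ and $a(0)R(0)^2=2m/(m-1)$. So, as $m\to\infty$,
$$(R(0)/2)^{m+1}\to e^2/4,\qquad a(0)\to1/2,\qquad(R(t)/2)^{m+1}\to e^2/8<1\quad\text{for }t>0.$$
Since $R$ is decreasing for large $m$, we get $R(t)<4e^{-t}$ on $[0,t_0]$ for large $m$.

The substitution $\rho=e^t\tilde\rho\big(e^tx,\frac{e^{(m+1)t}-1}{m+1}\big)$ removes the drift. For the porous medium equation, the concentration comparison theorem \cite[Chapter 17]{V} says that, for even solutions that are nonincreasing in $|x|$, the ordering of the integrals over all intervals $[-r,r]$ is preserved in time. Initially $\int_{-r}^r\beta_m\le\int_{-r}^r\sigma_m$ for all $r$, so this holds at all times. As the masses are equal, $\supp\sigma_m(\cdot,t)\subset[-R(t),R(t)]$.

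The translates $\sigma_m(x\pm4e^{-t},t)$ solve \eqref{pme}, and their supports avoid the origin up to time $t_0$. So their sum is $\rho_m$. Thus $\rho_m(0,t_0)=0$ and $\supp\rho_m(\cdot,t_0)\subset[-4,4]$. The closed set $\Omega_{t_0}$ therefore lies in $[-4,4]$, and it has measure $8$, so it equals $[-4,4]$.

\begin{thebibliography}{99}

\bibitem{AKY} D. Alexander, I. Kim and Y. Yao, \emph{Quasi-static evolution and congested crowd transport}, Nonlinearity 27 (2014), 823--858; arXiv:1304.3072.

\bibitem{AL} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983).

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).

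\bibitem{BH} M. Bertsch and D. Hilhorst, \emph{A density dependent diffusion equation in population dynamics: stabilization to equilibrium}, SIAM J. Math. Anal. 17 (1986).

\bibitem{CL} P. Cardaliaguet and O. Ley, \emph{Some flows in shape optimization}, Arch. Ration. Mech. Anal. 183 (2007).

\bibitem{CR} P. Cardaliaguet and E. Rouy, \emph{Viscosity solutions of increasing flows of sets. Application of the Hele-Shaw problem for power-law fluids}, SIAM J. Math. Anal. 38 (2006).

\bibitem{CGS} J. A. Carrillo, P. Gwiazda and J. Skrzeczkowski, \emph{A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations}, arXiv:2603.25634.

\bibitem{CKY} K. Craig, I. Kim and Y. Yao, \emph{Congested aggregation via Newtonian interaction}, Arch. Ration. Mech. Anal. 227 (2018).

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

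\bibitem{DMS} N. David, A. R. M\'esz\'aros and F. Santambrogio, \emph{Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials}, arXiv:2405.07227.

\bibitem{DiB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983).

\bibitem{K} I. Kim, \emph{Uniqueness and existence results on the Hele-Shaw and the Stefan problems}, Arch. Ration. Mech. Anal. 168 (2003).

\bibitem{KL} I. Kim and H. K. Lei, \emph{Degenerate diffusion with a drift potential: a viscosity solutions approach}, Discrete Contin. Dyn. Syst. 27 (2010).

\bibitem{KP} I. Kim and N. Po\v{z}\'ar, \emph{Porous medium equation to Hele-Shaw flow with general initial density}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{KPW} I. Kim, N. Po\v{z}\'ar and B. Woodhouse, \emph{Singular limit of the porous medium equation with a drift}, Adv. Math. 349 (2019).

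\bibitem{KZ} I. Kim and Y. P. Zhang, \emph{Porous medium equation with a drift: free boundary regularity}, Arch. Ration. Mech. Anal. 242 (2021); arXiv:1812.08770.

\bibitem{MRS} B. Maury, A. Roudneff-Chupin and F. Santambrogio, \emph{A macroscopic crowd motion model of gradient flow type}, Math. Models Methods Appl. Sci. 20 (2010).

\bibitem{ToZ} J. Tong and Y. P. Zhang, \emph{Convergence of free boundaries in the incompressible limit of tumor growth models}, arXiv:2403.05804.

\bibitem{TuZ} O. Turanova and Y. P. Zhang, \emph{Well-posedness of a Hele-Shaw problem in general dimensions}, arXiv:2607.20395.

\bibitem{V} J. L. V\'azquez, \emph{The porous medium equation: mathematical theory}, Oxford University Press, 2007.

\end{thebibliography}
\end{document}
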